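\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{q}{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tw}{tw}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Two-generator subgroups of the Torelli group with one generator a power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $f$ and $g$ are noncommuting elements of the Torelli group of a closed surface, then $f^n$ and $g$ generate a free group for all $n\geq N$. The bound $N$ depends only on the complexity of the pseudo-Anosov components of $f$, and it is an absolute constant for multitwists. The proof combines subsurface projections with the homology of infinite cyclic covers.
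\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus at least $2$, and let $\I(S)$ be its Torelli group, the kernel of the action of $\Mod(S)$ on $H_1(S;\Z)$. Having proved that two pure braids always commute or generate a free group, Leininger and Margalit conjectured the same for two elements of $\I(S)$ \cite[Conjecture 5.1]{LM}. Our Main Theorem says that their conclusion holds once \emph{one} of the two elements is raised to a bounded power. The \emph{complexity} of a surface of genus $\gamma$ with $b$ boundary components is $3\gamma-3+b$.

\begin{main}
For every $\xi\geq 0$ there is a number $N(\xi)$ with the following property. Let $S$ be any closed surface as above, and let $f\in\I(S)$ be an element whose pseudo-Anosov components all have complexity at most $\xi$. Let $n\geq N(\xi)$, and let $g\in \I(S)$ be arbitrary. Either $f$ and $g$ commute, or $f^n$ and $g$ are a basis for a free group of rank $2$.
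\end{main}

On a fixed surface, a single exponent therefore serves for all pairs. If $f$ is supported on a fixed subsurface, the exponent does not depend on the genus of $S$. Taking $\xi=0$ gives the following.

\begin{corollary}\label{cor}
There is an absolute constant $N$ such that, in every genus, if $f\in\I(S)$ is a multitwist, for instance a bounding pair map or a separating twist, and if $g\in\I(S)$ does not commute with $f$, then $\langle f^n,g\rangle$ is free of rank $2$ for all $n\geq N$.
\end{corollary}

This falls short of the conjecture, which asserts that $N(\xi)=1$ and which we do not prove. The conjecture is known when both elements are positive multitwists, by work of Ishida \cite{Is} and Hamidi-Tehrani \cite{HT}.

The Main Theorem depends on both elements being in the Torelli group. Suppose that a bounding pair map $g$ sends a curve $p$ to a different, disjoint curve. Then every power of $T_p$ commutes with its conjugate by $g$, as observed in \cite[\S5]{LM}. So in genus at least $3$ the theorem fails, for every exponent, in every congruence subgroup $\ker(\Mod(S)\to \mathrm{Sp}(H_1(S;\Z/m)))$. The same configuration occurs when $p$ is one of the twisting curves of some $f\in\I(S)$. Most of our work goes into showing that the other twisting curves of $f$ then restore freeness.

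Ivanov and McCarthy proved that two mapping classes have powers that commute or generate a free group \cite{Iv,Mc}. Fujiwara bounded the exponents in terms of $S$ for pseudo-Anosov pairs \cite{Fu}. These results take powers of both elements. Abbott and Dahmani showed that in an acylindrically hyperbolic group without finite normal subgroups, any finite set of elements has a common free partner \cite{AD}, but the partner depends on the set. Closest to our method is the work of Clay, Mangahas and Margalit \cite{CMM}. They observed that Torelli translates of suitable subsurfaces always overlap, and used this to construct normal free subgroups and right-angled Artin subgroups.

Mangahas bounded the growth rates of subgroups of $\Mod(S)$ away from $1$, with a bound depending on $S$ \cite{Ma}. By Corollary~\ref{cor}, if a finite subset of $\I(S)$ contains a multitwist that is not central in the group it generates, then its growth rate is at least $3^{1/N}$, whatever the genus.

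\section{Reduction to active domains}

Curves are essential simple closed curves, and curves and subsurfaces are taken up to isotopy. Two curves \emph{cross} if their geometric intersection number is positive. A \emph{domain} is a connected essential subsurface other than a pair of pants. We identify an annular domain with its core curve.

We use the following results of Ivanov \cite[Chapters 1 and 3]{Iv}. The group $\I(S)$ is torsion free. If a nonzero power of $h\in\I(S)$ preserves a multicurve, then $h$ preserves each of its curves, with orientation, and each complementary component. If a subgroup of $\I(S)$ preserves a nonannular domain $Y$, then its image in $\Mod(Y)$ is torsion free; here the boundary of $Y$ is treated as a set of punctures. Finally, each $f\in \I(S)$ is a product of commuting factors
\[
f=\prod_Y f_Y\prod_p T_p^{\,n_p},\qquad n_p\neq 0 .
\]
Here $Y$ runs over the pseudo-Anosov components of $f$, and $f_Y$ is supported on $Y$. The curve $p$ runs over those curves of the canonical reduction system $\sigma$ of $f$ that bound no pseudo-Anosov component. We call these $Y$ and $p$ the \emph{active domains} of $f$.

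\begin{theorem}\label{active}
For every $\xi$ there is an $N(\xi)$ such that the following holds. Let $f,g\in\I(S)$, and suppose that the pseudo-Anosov components of $f$ have complexity at most $\xi$. Suppose that $g$ moves some active domain of $f$, or that $g$ preserves a pseudo-Anosov component on which the restrictions of $f$ and $g$ do not commute. Then $f^n$ and $g$ are a basis for a free group whenever $n\geq N(\xi)$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem assuming Theorem~\ref{active}]
We may assume that $g$ preserves every active domain and commutes with $f$ on every pseudo-Anosov component. Then $g$ preserves $\sigma$, and $[f,g]$ is trivial on each component of $S-\sigma$. So $[f,g]$ is a multitwist about $\sigma$, and it is central in $\langle f,g\rangle$. Thus $\langle f,g\rangle$ is nilpotent. It is virtually abelian by \cite{BLM}, and a torsion-free nilpotent group that is virtually abelian is abelian.
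\end{proof}

\section{Moving a subsurface}

In this section we collect the geometric and homological tools for the proof of Theorem~\ref{active}.

\subsection{Projection systems}

We use a variant of the axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}. A \emph{projection system} with constant $\theta>0$ is a set with a symmetric, irreflexive relation called \emph{overlapping}, together with numbers $d_Y(X,Z)\geq0$ defined whenever $X$ and $Z$ overlap $Y$. Each $d_Y$ is symmetric and satisfies the triangle inequality, and the following hold.
\begin{enumerate}
\item[(P1)] If $d_Y(X,Z)>\theta$, then $X$ overlaps $Z$. In particular $d_Y(X,X)\leq\theta$.
\item[(P2)] If $d_Y(X,Z)>\theta$, then $d_Z(X,Y)\leq\theta$.
\item[(P3)] For given $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$.
\end{enumerate}
The first lemma is the usual local-to-global principle.

\begin{lemma}\label{chain}
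Let $Y_0,\dots,Y_m$ be a sequence with $m\geq1$ in which consecutive terms overlap and $d_{Y_i}(Y_{i-1},Y_{i+1})>2\theta$ for $0<i<m$. Then $Y_0$ overlaps $Y_m$, and both $d_{Y_m}(Y_0,Y_{m-1})$ and $d_{Y_0}(Y_1,Y_m)$ are at most $\theta$.
\end{lemma}

\begin{proof}
Suppose that $Y_0$ overlaps $Y_i$ and that $d_{Y_i}(Y_0,Y_{i-1})\leq\theta$; this is true for $i=1$. Then $d_{Y_i}(Y_0,Y_{i+1})>\theta$, and (P1) and (P2) give the same statement for $i+1$. The last inequality follows by reversing the sequence.
\end{proof}

The next lemma is what lets us avoid taking a power of $g$. It says that a forward orbit is seen in a single direction, whatever the dynamics.

\begin{lemma}\label{cluster}
Let $t$ be an automorphism of a projection system, and let $j_0\geq1$. Suppose that $Y_j=t^jY$ overlaps $Y$ for all $j\geq j_0$. Then $d_Y(Y_i,Y_j)\leq4\theta$ for all $i,j\geq j_0$.
\end{lemma}

\begin{proof}
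Suppose that $d_Y(Y_i,Y_j)>4\theta$. Then $d_{Y_m}(Y_{m+i},Y_{m+j})>4\theta$ for all $m$. Set $m_0=0$ and $m_1=i$. By the triangle inequality we can successively choose $m_{l+1}\in\{m_l+i,m_l+j\}$ so that
\[ d_{Y_{m_l}}(Y_{m_{l-1}},Y_{m_{l+1}})>2\theta . \]
By Lemma~\ref{chain}, $d_Y(Y_i,Y_{m_l})\leq\theta$ for all $l\geq1$. Starting instead with $m_1'=j$, we obtain a second sequence with $d_Y(Y_j,Y_{m'_l})\leq\theta$.

Both sequences tend to infinity with bounded gaps. So there is an $s$ such that $d_Y(Y_m,Y_{m+s})>2\theta$ for infinitely many $m$. For these $m$ we have $d_{Y_{-m}}(Y,Y_s)>2\theta$. The $Y_{-m}$ are distinct, because $Y$ does not overlap itself. This contradicts (P3).
\end{proof}

\begin{lemma}\label{pingpong}
Let $a$ and $t$ be elements of a group acting on a projection system, and let $L>20\theta$. Suppose that $aY=Y$, and that
\begin{enumerate}
\item $d_Y(X,a^kX)\geq L$ for all $k\neq0$ and all $X$ overlapping $Y$, and
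\item $(ta^k)^jY$ overlaps $Y$ for all $k$ and all $j\neq0$.
\end{enumerate}
Then $a$ and $t$ are a basis for a free group.
\end{lemma}

\begin{proof}
By (1), at most one $k$ satisfies $d_Y(tY,a^kt^{-1}Y)<L/2$. If there is one, we replace $t$ by $ta^{-k}$. We may thus assume that $d_Y(tY,a^kt^{-1}Y)\geq L/2$ for all $k\neq0$. Applying Lemma~\ref{cluster} to $t$ and to $t^{-1}$, we get
\[ d_Y(t^iY,a^kt^jY)\geq L/2-8\theta>2\theta \qquad\text{for all } i,j,k\neq0. \]
Let $w=t^{j_1}a^{k_1}\cdots a^{k_{m-1}}t^{j_m}$, with all exponents nonzero. Lemma~\ref{chain} applies to the sequence
\[ Y,\quad t^{j_1}Y,\quad t^{j_1}a^{k_1}t^{j_2}Y,\quad\dots,\quad wY. \]
So $wY\neq Y$, and $w\notin\langle a\rangle$. By (1), $a$ has infinite order, and the lemma follows.
\end{proof}

\subsection{Domains and axes}\label{examples}

Two proper domains \emph{overlap} if they are neither disjoint nor nested; for curves this means that they cross. With the subsurface projection distances $d_Y(X,Z)=d_Y(\partial X,\partial Z)$ of Masur and Minsky \cite{MM2}, the proper domains of $S$ form a projection system whose constant $\theta$ is independent of $S$. Axiom (P1) is the bound on the projection of a multicurve. Axiom (P2) is Behrstock's inequality \cite{Be}, with the absolute constants found by Leininger \cite[Lemma 2.5]{Ma}. Axiom (P3) is \cite[Lemma 5.3]{BBF}.

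If $\phi$ is pseudo-Anosov on $Y$, then $\phi^k$ moves every vertex of the curve graph $\C(Y)$ a distance at least $c|k|$, where $c>0$ depends only on the complexity of $Y$ \cite{MM1}.

We write $x\approx y$ if $|x-y|$ is bounded by an absolute constant. For each curve $p$, algebraic intersection with a fixed arc in the annular cover gives a function $\tw_p$ on the curves that cross $p$. It has the following properties \cite[\S2.4]{MM2}.
\begin{enumerate}
\item[(T1)] $d_p(q,r)\approx|\tw_p(q)-\tw_p(r)|$.
\item[(T2)] $\tw_{\phi p}(\phi q)-\tw_{\phi p}(\phi r)\approx \tw_p(q)-\tw_p(r)$ for all $\phi\in\Mod(S)$.
\item[(T3)] $\tw_p(T_p^k\phi\, q)\approx\tw_p(q)+k$ if $\phi$ is supported on a union of disjoint domains that miss $p$ and contain no curve isotopic to $p$.
\end{enumerate}
In (T3), the map $\phi$ contributes a bounded amount because it fixes some curve crossing $p$, together with the lifts of that curve that cross the annular cover.

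Our second example of a projection system is also standard; compare \cite{Fu,BBF,DGO}. Let $Y$ be a nonannular domain of complexity at most $\xi$. Let $\Gamma<\Mod(Y)$ be torsion free, and let $\phi\in\Gamma$ be pseudo-Anosov, with stable translation length $\lambda$ on $\C(Y)$. The graph $\C(Y)$ is $\delta$-hyperbolic \cite{MM1} and the action is acylindrical \cite{Bo}, with constants depending only on $\xi$. The stabilizer $E<\Gamma$ of the pair of fixed points of $\phi$ is therefore infinite cyclic. Let $A$ be the union of the geodesics joining these points.

\begin{lemma}\label{axes}
There is a $D=D(\xi)$ such that the translates $\gamma A$, for $\gamma\in\Gamma/E$, form a projection system with constant $D\lambda$ in which distinct elements always overlap. Moreover $d_A(X,\phi^kX)\geq(|k|-D)\lambda$ for all $X\neq A$.
\end{lemma}

\begin{proof}
Define $d_A(X,Z)$ to be the diameter of the nearest point projection of $X\cup Z$ to $A$. Note that $\lambda\geq c$, so $\delta$ is at most a bounded multiple of $\lambda$.

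Suppose that the projection of $\gamma A$ to $A$ has diameter greater than $D_0\lambda$. Then the two axes fellow travel for almost this length. For a suitable sign, the elements $\phi^{-i}\gamma\phi^{\pm i}\gamma^{-1}$ with $0\leq i\leq m$ move both ends of a subsegment of length about $(D_0-2m)\lambda$ by at most a fixed multiple of $\delta$. Choose $m$ and then $D_0$ large in terms of $\xi$. By acylindricity two of these elements coincide. So $\gamma$ conjugates a nonzero power of $\phi$ to a power of $\phi$, and $\gamma\in E$.

Thus distinct axes project to one another with diameter at most $D_0\lambda$. For such a family of quasi-geodesics in a hyperbolic space, (P1)--(P3) hold with a constant linear in $D_0\lambda+\delta$; see \cite{BBF}. The last inequality holds because $\phi$ translates along $A$.
\end{proof}

\subsection{Groups generated by powers of twists}

For a set $\V$ of curves, let $A(\V)$ be the right-angled Artin group with a generator $\tau_q$ for each $q\in\V$, in which $\tau_q$ and $\tau_r$ commute when $q$ and $r$ do not cross. Given $n$, we let $\tau_q$ act on $S$ as $T_q^n$.

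The next lemma is a version of the embedding theorems of Koberda \cite{Ko} and of Clay, Leininger and Mangahas \cite{CLM}, and the partial order in its proof comes from the latter paper. We need it for infinite sets $\V$ whose relative twisting may be comparable to $n$.

\begin{lemma}\label{raag}
For every $K$ there is an $n_0$, independent of $S$, such that the following holds for $n\geq n_0$. Suppose that
\begin{equation}\label{star}
|\tw_p(q)-\tw_p(r)|\leq n/2+K
\end{equation}
whenever $p,q,r\in\V$ and both $q$ and $r$ cross $p$. If $p\in \V$, and a reduced word for $w\in A(\V)$ involves a curve that crosses $p$, then $w(p)\neq p$.
\end{lemma}

\begin{proof}
Let $A_p$ be the subgroup generated by the $\tau_q$ for which $q$ does not cross $p$. This subgroup fixes $p$ and does not contain $w$. We may replace $w$ by an element of $A_pwA_p$ with the fewest syllables. Write $w=s_1\cdots s_k$, where $s_i$ is a nonzero power of $\tau_{q_i}$. Set $s_0=s_{k+1}=\tau_p$ and $q_0=q_{k+1}=p$.

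Let $\prec$ be the partial order on $\{0,\dots,k+1\}$ generated by the relations $i\prec j$ for which $i<j$ and $q_i$ crosses $q_j$. By minimality, $0\prec i\prec k+1$ for $1\leq i\leq k$, and incomparable syllables have distinct, disjoint curves. Set $\hat q_i=s_0\cdots s_{i-1}(q_i)$. These curves do not change if the syllables are rearranged in any order compatible with $\prec$.

Choose a longest chain from $0$ to $k+1$, and let $i\prec j\prec l$ be three consecutive terms. Then $q_j$ crosses both $q_i$ and $q_l$. The indices strictly between $i$ and $l$ in the partial order are pairwise incomparable, since otherwise the chain could be lengthened. Their syllables therefore multiply to a multitwist $\mu$, in which the exponent of $T_{q_j}$ is a nonzero multiple of $n$.

Rearrange the word so that it reads $\cdots s_i\,\mu\,s_l\cdots$. We see that some mapping class takes $(\hat q_i,\hat q_j,\hat q_l)$ to $(q_i,q_j,\mu q_l)$. By (T1), (T3) and \eqref{star}, the distance $d_{q_j}(q_i,\mu q_l)$ is at least $n/2-K$, up to an absolute constant. For large $n$ this exceeds $2\theta$. By Lemma~\ref{chain}, $\hat q_0=p$ crosses $\hat q_{k+1}=T_p^nw(p)$. Hence $w(p)\neq p$.
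\end{proof}

\subsection{Infinite cyclic covers}\label{covers}

Let $p$ be an oriented nonseparating curve with homology class $x$. Let $\tilde S\to S$ be the dual infinite cyclic cover, and let $z$ generate the deck group. We think of $z$ as moving upward. Every curve homologous to $p$ lifts to closed curves that separate the two ends of $\tilde S$, and all these lifts have the same homology class $\tilde x$.

Let $R$ be $\Z$ or a finite field $\F_\ell$. Set $M=H_1(\tilde S;R)/R\tilde x$, and let $W$ be the image of $H_1(S-p;R)$ in $H_1(S;R)/Rx$. Fix a lift $\tilde p$, and identify $W$ with the image in $M$ of the homology of the region between $\tilde p$ and $z\tilde p$. By the Mayer--Vietoris sequence,
\[ M=\bigoplus_{m\in\Z}z^mW, \]
and projecting to $S$ amounts to setting $z=1$. So if $h$ fixes $x$ and acts trivially on $H_1(S;R)$, then each lift of $h$ acts on $M$ by a matrix over $R[z^{\pm1}]$ that is the identity at $z=1$. This is essentially a specialization of the Magnus representation.

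We say that such an $h$ \emph{displaces} $p$ if $h(p)$ is distinct and disjoint from $p$. In that case $p\cup h(p)$ cuts $S$ into a subsurface $P$ running upward from $p$ to $h(p)$ and a complementary subsurface $P'$. Both have positive genus, and their homology groups give a splitting $W=V\oplus V'$ with both summands nonzero.

Let $\tilde h$ be the lift for which $\tilde h\tilde p$ lies between $\tilde p$ and $z\tilde p$. It carries $W$ to the homology of the region between $\tilde h\tilde p$ and $z\tilde h\tilde p$, which is $V'\oplus zV$. Since $\tilde h$ is the identity at $z=1$, it follows that
\begin{equation}\label{diag}
\tilde h(v)=zv\quad(v\in V),\qquad \tilde h(v')=v'\quad(v'\in V').
\end{equation}

Now take $R=\F_\ell$. For a lift $\tilde q$ of a curve homologous to $p$, let $L(\tilde q)\subset M$ be the image of the homology of the part of $\tilde S$ below $\tilde q$. Thus $L(\tilde p)=\bigoplus_{m<0}z^mW$. For nonzero $w\in W$, and a subspace $L$ lying between two translates of $L(\tilde p)$, set
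\[ \eta_w(L)=\max\{m: z^mw\in L\}. \]
This is monotone in $L$. For nonzero $v\in V$ and $v'\in V'$, equation \eqref{diag} gives
\begin{equation}\label{shift}
\eta_w(zL)=\eta_w(L)+1,\qquad \eta_v(\tilde hL)=\eta_v(L)+1,\qquad \eta_{v'}(\tilde hL)=\eta_{v'}(L).
\end{equation}
We define the \emph{height} of $q$, relative to $v$ and $v'$, by
\[ \eta(q)=\eta_v(L(\tilde q))-\eta_{v'}(L(\tilde q)). \]
It does not depend on the lift. If $q$ and $r$ do not cross, then some lift of $r$ lies between $\tilde q$ and $z\tilde q$. Hence
\begin{equation}\label{height}
\eta(hq)=\eta(q)+1,\qquad\text{and}\qquad |\eta(q)-\eta(r)|\leq1\ \text{ if $q$ and $r$ do not cross.}
\end{equation}

\begin{lemma}\label{three}
Suppose that $h$ displaces $p$, with $R=\F_\ell$. Then $h^j(p)$ crosses $p$ for $|j|\geq2$, and every curve that crosses $h(p)$ crosses $p$ or $h^2(p)$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{height}. For the second, realize all curves as geodesics, and suppose that some curve crosses $h(p)$ but neither $p$ nor $h^2(p)$. It contains an essential arc that leaves $h(p)$ from the lower side, stays in $P\cap h(P')$, and returns to the same side. This arc and $h(p)$ span a pair of pants $\Pi\subset P\cap h(P')$.

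The homology of $h(P')$ has image $V'$, and $V\cap V'=0$. So the other two boundary curves of $\Pi$ are zero in $V$, and they both separate $P$. One of them therefore bounds a subsurface $\Sigma\subset P-\Pi$ with positive genus and connected boundary.

The curve $h^2(p)$ misses $\partial\Sigma$. It is not contained in $\Sigma$, since its nonzero homology class is carried by the complement of $\Sigma$. Thus $\Sigma\subset P\cap h(P')$. This contradicts $V\cap V'=0$.
\end{proof}

\subsection{Torelli translates of a domain}

Statements close to the following appear in \cite{FLM} and \cite{CMM}.

\begin{lemma}\label{overlap}
Let $h\in\I(S)$, and let $Y$ be a domain with $hY\neq Y$.
\begin{enumerate}
\item Unless $Y$ is a nonseparating annulus, $hY$ overlaps $Y$.
\item If $hY$ overlaps $Y$, then $h^jY$ overlaps $Y$ for all $j\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two disjoint separating curves that induce the same splitting of $H_1(S;\Z)$ cobound an annulus. This proves (1) for annuli.

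A nonannular $Y$ is not properly nested with $hY$, so suppose that the two are disjoint. Let $b$ be a boundary curve of $Y$. If $h(b)=b$, then $h$ preserves the sides of $b$, and $hY$ meets $Y$. So $b$ is nonseparating, and $h$ displaces it. As $Y$ and $hY$ lie on corresponding sides of $b$ and $h(b)$, they lie in different components of $S-(b\cup h(b))$.

Since $H_1(Y)$ and $H_1(hY)$ have the same image in $H_1(S)$, this image is spanned by $[b]$. So $Y$ is planar, and its boundary curves are nonseparating and homologous up to sign. Such curves cut $S$ into pieces with two boundary components each. Thus $Y$ is an annulus, a contradiction.

For (2), Ivanov's results give $h^jY\neq Y$. By (1), we need only rule out that $Y$ is a nonseparating curve displaced by $h^j$. Take $R=\Z$, and let $B(z)$ be the matrix of a lift of $h$. By \eqref{diag}, there is an $m$ such that $B(z)^j$ is $z^{m+1}$ on $V$ and $z^m$ on $V'$. Differentiating at $z=1$ shows that the integer matrix $B'(1)$ has the eigenvalues $(m+1)/j$ and $m/j$. So $j=\pm1$, contrary to the hypothesis of (2).
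\end{proof}

\section{Proof of Theorem~\ref{active}}

Let $a=f^n$. There are three cases. Either $g$ preserves a pseudo-Anosov component and does not commute with $f$ there (Case 1), or some active domain overlaps its image (Case 2), or some active domain is moved and none overlaps its image (Case 3).

\medskip
\noindent\textbf{Case 1.} The element $g$ preserves a pseudo-Anosov component $Y$, and the restrictions $\bar f,\bar g\in\Mod(Y)$ do not commute.

\smallskip\noindent
The group $\Gamma=\langle\bar f,\bar g\rangle$ is torsion free, so Lemma~\ref{axes} applies with $\phi=\bar f$. Since $E$ is cyclic, $\bar g\notin E$.

The subgroup $E$ is closed under taking roots in $\Gamma$. Indeed, a nontrivial element with a power in $E$ commutes with a nonzero power of $\bar f$, and so preserves its fixed points. Hence no nonzero power of any $\bar g\bar f^k$ lies in $E$.

For $n>21D$, Lemma~\ref{pingpong} shows that $\bar f^n$ and $\bar g$ satisfy no relation. Neither do $a$ and $g$.

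\medskip
\noindent\textbf{Case 2.} Some active domain $Y$ overlaps $gY$.

\smallskip\noindent
We apply Lemma~\ref{pingpong} to the projection system of domains, with $t=g$. For each $k$, the element $ga^k$ lies in $\I(S)$ and sends $Y$ to $gY$. So hypothesis (2) follows from Lemma~\ref{overlap}.

If $Y$ is a pseudo-Anosov component, hypothesis (1) holds once $cn>20\theta$. If $Y$ is an annulus, it holds by (T1) and (T3) once $n$ exceeds an absolute constant.

\medskip
\noindent\textbf{Case 3.} Some active domain is moved by $g$, and none overlaps its image.

\smallskip\noindent
By Lemma~\ref{overlap}, the active domains moved by $g$ form a nonempty set $C$ of nonseparating curves, each displaced by $g$. Write
\[ f=f_0\prod_{q\in C}T_q^{\,n_q}. \]
The factor $f_0$ is supported on the union $Z$ of the remaining active domains, and $gZ=Z$. Assume that $n\geq2$, and work over $R=\F_\ell$ for a prime $\ell$ dividing $n$.

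Fix an oriented curve $p\in C$, and use the notation of Section~\ref{covers} with $h=g$. Let $p=p_1,\dots,p_k$ be the curves of $C$ that are homologous to $\pm p$. Number them so that they have lifts $\tilde p=\tilde p_1,\dots,\tilde p_k$ in ascending order below $\tilde p_{k+1}=z\tilde p$. Write $n_i$ for $n_{p_i}$.

\medskip\noindent
\emph{Step 1: we have $n_1+\dots+n_k=0$.}

For multitwists this is a theorem of Vautaw \cite{Va}. In general, call an \emph{obstacle} either a pseudo-Anosov component of $f$ or a curve of $\sigma$ other than the $p_i$. We claim that no obstacle $O$ meets every arc in $S-p$ that joins the two sides of $p$.

Suppose that $O$ does. If $O$ is a curve, then it is homologous to $\pm p$, so it is not in $C$. In either case, therefore, $gO=O$. The lift $\tilde O$ lying between $\tilde p$ and $z\tilde p$ separates the ends of $\tilde S$, and $\tilde g\tilde O=z^m\tilde O$ for some $m$. Let $L\subset M$ be the image of the homology of the component of $\tilde S-\tilde O$ that contains the lower end. Then $\tilde gL=z^mL$. By \eqref{shift} we get both $m=1$ and $m=0$, which proves the claim.

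Apply Menger's theorem to the graph dual to $\sigma-p$, with capacity $1$ on the obstacles. It gives closed curves $\gamma$ and $\gamma'$, each crossing $p$ once in the upward direction, such that no obstacle meets both. Since $f$ acts trivially on homology,
\[ 0=\hat\imath(f\gamma-\gamma,\gamma')=\pm(n_1+\dots+n_k). \]

\medskip\noindent
\emph{Step 2: we can choose $v$ and $v'$ so that $s=\sum_i n_i\,\eta(p_i)$ is nonzero.}

We have $L(\tilde p_i)=L(\tilde p)\oplus W_i$, where
\[ 0=W_1\subsetneq W_2\subsetneq\dots\subsetneq W_{k+1}=W. \]
Since $g(p_i)$ is disjoint from $p_i$, the curve $\tilde g\tilde p_i$ lies between $z^m\tilde p_i$ and $z^{m+1}\tilde p_i$ for some $m$. By \eqref{shift}, both $0$ and $1$ lie in $[m,m+1]$, so $m=0$. Hence $\tilde gL(\tilde p_i)\subset zL(\tilde p_i)$. By \eqref{diag}, this forces the $V$-component of each element of $W_i$ to lie in $W_i$. Thus
\[ W_i=(W_i\cap V)\oplus(W_i\cap V'). \]

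It follows that for each $r\in\{1,\dots,k\}$ some $w\in W_{r+1}-W_r$ lies in $V$ or in $V'$. For such a $w$, the number $\eta_w(L(\tilde p_i))$ is $-1$ if $i\leq r$ and $0$ if $i>r$. So
\[ \sum_i n_i\,\eta_w(L(\tilde p_i))=-(n_1+\dots+n_r). \]
The right side is nonzero for $r=1$, and it is zero for $r=k$ by Step 1. The left side is therefore not constant on the nonzero vectors of $V\cup V'$. Since $V$ and $V'$ are both nonzero, it takes different values at some $v\in V$ and some $v'\in V'$. These are the vectors we want.

By \eqref{height}, after adding a constant to $\eta$ we may assume that every $\eta(p_i)$ is $0$ or $1$. By Step 1, this does not change $s$.

\medskip\noindent
\emph{Step 3: there is a multitwist $b=\prod_{q\in C}T_q^{\,ne_q}$ such that, for $h=gb$, the set $\V=\bigcup_{j\in\Z}h^jC$ satisfies \eqref{star} with an absolute constant $K$.}

First let $h$ be any mapping class that displaces every curve of $C$, over $\F_\ell$. We claim that for $q,r\in C$,
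\begin{equation}\label{future}
\tw_q(h^jr)\approx\tw_q(h^2q)\qquad\text{whenever $j\geq1$ and $h^jr$ crosses $q$.}
\end{equation}
By Lemma~\ref{three}, $h^jq$ crosses $q$ for $j\geq2$. So $\tw_q(h^jq)\approx\tw_q(h^2q)$ for these $j$, by Lemma~\ref{cluster}.The curve $h^jr$ does not cross $h^jq$, so (P1) gives \eqref{future} for $j\geq2$. If $hr$ crosses $q$, then so does $h^2r$, by Lemma~\ref{three} and because $r$ does not cross $q$. As $hr$ is disjoint from $h^2r$, we get \eqref{future} for $j=1$ as well.

Now let $h=gb$ with arbitrary integers $e_q$, and set $e_q=0$ for $q\notin C$. Then $h$ agrees with $g$ on $C$ and acts trivially on $H_1(S;\F_\ell)$. So \eqref{future} applies to $g$, to $h$, and to their inverses. We claim that
\begin{equation}\label{change}
\tw_q(h^2q)\approx\tw_q(g^2q)+n\,e_{g^{-1}q}\qquad(q\in C).
\end{equation}
If $gr=hr$ crosses $q$ for some $r\in C$, then $g^{-1}q\notin C$, and both sides are close to $\tw_q(gr)$ by \eqref{future}. Otherwise $q'=g^{-1}q$ crosses no curve of $C$. Since $h^2q=gb(gq)$, properties (T2) and (T3) then give
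\[ \tw_q(h^2q)-\tw_q(g^2q)\approx\tw_{q'}(b\,gq)-\tw_{q'}(gq)\approx n\,e_{q'}. \]
This proves \eqref{change}.

Apply \eqref{change} to $g^{-1}$ and $b^{-1}$, and note that $h^{-2}q=b^{-1}(g^{-1}b^{-1})^2q$. We obtain
\[ \tw_q(h^{-2}q)\approx\tw_q(g^{-2}q)-n\,e_{gq}-n\,e_q. \]
Writing $\Delta_q(h)=\tw_q(h^2q)-\tw_q(h^{-2}q)$, we conclude that
\[ \Delta_q(h)\approx\Delta_q(g)+n\,(e_{g^{-1}q}+e_q+e_{gq}). \]

Since $g^jq$ crosses $q$ for $|j|\geq2$, each $\langle g\rangle$-orbit that meets $C$ meets it in a single curve or in a pair $\{q,gq\}$. Choose one curve $q$ from each such intersection, and choose $e_q$ so that $|\Delta_q(g)+ne_q|\leq n/2$. Set the remaining exponents equal to $0$.

By \eqref{future} for $h$ and $h^{-1}$, inequality \eqref{star} holds at each chosen curve, with an absolute constant $K$. Every $\langle h\rangle$-orbit in $\V$ contains a chosen curve. So by (T2), after enlarging $K$, it holds at every curve of $\V$.

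\medskip\noindent
\emph{Step 4: a free quotient.}

Let $\hat G=A(\V)\rtimes\langle\hat h\rangle$, where $\hat h\tau_q\hat h^{-1}=\tau_{hq}$. This group maps to $\Mod(S)$ by $\tau_q\mapsto T_q^n$ and $\hat h\mapsto h$. The elements
\[ \hat a=\prod_{q\in C}\tau_q^{\,n_q}\qquad\text{and}\qquad \hat g=\hat h\prod_{q\in C}\tau_q^{-e_q} \]
map to $af_0^{-n}$ and to $g$.

Consider the group
\[ \Lambda=\langle y,t\mid [y,tyt^{-1}]=1\rangle,\qquad\text{and set}\quad y_j=t^jyt^{-j},\quad u=y_0y_1^{-1}. \]
The relation is equivalent to $yuy^{-1}=u$, and $yty^{-1}=ut$. So $\Lambda$ is the semidirect product of the free group on $u$ and $t$ with $\langle y\rangle$.

Since $h(p)=g(p)$, the splitting $V\oplus V'$ is the same for $h$ as for $g$. Thus \eqref{height} holds for $h$ and the height $\eta$ of Step 2. As $y_j$ commutes with $y_{j+1}$, there is a homomorphism $\hat G\to\Lambda$ given by
\[ \hat h\mapsto t,\qquad \tau_q\mapsto
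\begin{cases} y_{\eta(q)}&\text{if $q$ is homologous to $\pm p$,}\\ 1&\text{otherwise.}\end{cases} \]
By Steps 1 and 2, it sends $\hat a$ to $y_0^{-s}y_1^{s}=u^{-s}$, where $s\neq0$. It sends $\hat g$ to $t\omega$ for some $\omega\in\langle y_0,y_1\rangle$.

The assignment $y\mapsto y$, $t\mapsto t\omega$ defines an automorphism of $\Lambda$ that fixes $y_0$ and $y_1$, and so fixes $u$. Therefore $u^{-s}$ and $t\omega$ satisfy no relation, and neither do $\hat a$ and $\hat g$.

Finally, suppose that $a$ and $g$ satisfy a relation. A nontrivial normal subgroup of a free group of rank $2$ meets the commutator subgroup nontrivially. So we may choose a nontrivial relator $w$ with exponent sum zero in $g$. Then $\hat w=w(\hat a,\hat g)$ is a nontrivial element of $A(\V)$.

Let $q$ be a curve occurring in a reduced word for $\hat w$. The curve $r=h^2q\in\V$ crosses $q$. By Step 3 and Lemma~\ref{raag}, $\hat w$ moves $r$, provided that $n$ exceeds an absolute constant.

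The conjugates of $f_0$ by powers of $g$ are supported on $Z$, and $Z$ is disjoint from every curve of $\V$. So $w(a,g)$ is the product of the image of $\hat w$ with the element $w(f_0^n,g)$, which fixes $r$. Hence $w(a,g)$ moves $r$. This contradiction settles Case 3 and proves Theorem~\ref{active}. \qed

\section{Questions and Conjectures}

\paragraph{\bf Dependence on the complexity}
The number $\xi$ enters our proof only through the lower bound on translation lengths and the acylindricity constants for curve graphs. The first dependence cannot be removed from this method, since the least translation length in $\I(S)$ tends to zero as the genus grows \cite{BS}. The conjecture of Leininger and Margalit nevertheless predicts a positive answer to the following.

\begin{q}
Can the exponent in the Main Theorem be chosen independently of $\xi$?
\end{q}

A positive answer would bound the growth rates of all nonabelian subgroups of all Torelli groups away from $1$.

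\medskip
\paragraph{\bf The exponent for twists}
At the other extreme, only an absolute constant separates Corollary~\ref{cor} from the corresponding case of the conjecture.

\begin{q}
Let $f$ be a separating twist or a bounding pair map, and let $g\in\I(S)$ be a pseudo-Anosov element. Is $\langle f,g\rangle$ free?
\end{q}

\paragraph{\bf Free groups}
The analogue of the Main Theorem is false for automorphisms of a free group that act trivially on homology. In the free group on $x_1,x_2,x_3$, let $f$ fix $x_1$ and $x_2$ and send $x_3$ to $x_3[x_1,x_2]$. Let $g$ be conjugation by $x_3$. Then $g^{-1}f^ngf^{-n}$ is conjugation by $[x_1,x_2]^n$. For every $n\neq0$ this element is nontrivial and commutes with $f^n$. So any proof of the conjecture must use more about $\I(S)$ than its trivial action on homology.

\end{document}
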